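\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\map}{\dashrightarrow}
\newcommand{\an}{{\rm an}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Hyperk\"ahler fibers and dual complexes]
{Hyperk\"ahler fibers and the dual complex of Calabi--Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual complex of a maximal degeneration of Calabi--Yau varieties is a
rational homology manifold. We show that this restricts their fibrations.
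If a strict Calabi--Yau variety has a maximal degeneration, then the fibers
of a fibration of the family have no hyperk\"ahler factor of dimension
$\geq 6$. Factors of dimension $4$ do occur. As an application we find, in
every dimension $\geq 8$, simply connected Calabi--Yau manifolds whose whole
deformation class has no large complex structure limit. They are relative
Hilbert schemes of three points on quartic surfaces.
\end{abstract}

\maketitle

A {\it strict Calabi--Yau manifold} is a smooth, simply connected, complex
projective variety $X$ such that $K_X\sim 0$ and $H^i(X,\cO_X)=0$ for
$0<i<\dim X$. Mirror symmetry starts from a maximal degeneration of $X$, so
one would like to know which $X$ have one. Here we give an obstruction that
comes from the topology of the dual complex.

\begin{defn}\label{max.defn}
We consider dlt pairs $(Y,\Delta)$ of dimension $n+1$, with $\Delta$ reduced
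and $K_Y+\Delta\sim 0$, of two kinds.
\begin{enumerate}
\item[(A)] $Y$ is projective.
\item[(B)] $Y\to C$ is a projective morphism with connected fibers to a
smooth pointed curve $0\in C$, and $\Delta=Y_0$ is the fiber over $0$.
We shrink $C$ freely.
\end{enumerate}
Let $D$ denote the dual complex of $\Delta$. The pair is {\it maximal} if
$\dim D=n$.
\end{defn}

\begin{defn}\label{fib.defn}
A {\it CY-fibration} of $(Y,\Delta)$ is a dominant rational map
$f:Y\map Z$ whose generic fiber is birational over $\CC(Z)$ to a smooth,
projective, geometrically connected variety $F$ with $K_F\equiv 0$.
In case (A) we assume that no divisor over $Y$ with discrepancy $-1$
dominates $Z$. In case (B) we assume that $f$ is a map over $C$, which
implies the same.

By \cite{Bea}, over an algebraic closure of $\CC(Z)$ a finite \'etale cover
of $F$ is a product of an Abelian variety, strict Calabi--Yau manifolds and
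irreducible hyperk\"ahler manifolds. The latter are the
{\it hyperk\"ahler factors} of $F$.
\end{defn}

\begin{thm}\label{main.thm}
Let $(Y,\Delta)$ be a maximal pair with a CY-fibration whose fiber is $F$.
\begin{enumerate}
\item If $F$ has a hyperk\"ahler factor of dimension $\geq 6$, then
$H^4(D,\QQ)\neq 0$.
\item In case (A), every hyperk\"ahler factor of $F$ has dimension $2$ or $4$.
\item The same holds in case (B) if $H^i(Y_t,\cO_{Y_t})=0$ for $0<i<n$ and
$t\neq 0$.
\end{enumerate}
\end{thm}

Nothing is assumed about the base or about the singular fibers of $f$.
Strict Calabi--Yau manifolds with such forbidden fibers exist, and this leads
to the following.

\begin{thm}\label{no.lcsl.thm}
For every $n\geq 8$ there is a strict Calabi--Yau manifold $X$ of dimension
$n$ with the following properties.
\begin{enumerate}
\item $X$ has a morphism onto a Fano manifold whose general fiber is the
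Hilbert scheme of $3$ points on a quartic K3 surface.
\item Let $0\in C$ be a smooth algebraic curve and consider any smooth,
projective family over $C\setminus\{0\}$ whose fibers are deformation
equivalent to $X$. Then the monodromy on $H^n$ around $0$ has no Jordan block
of size $n+1$.
\end{enumerate}
\end{thm}

Deformation equivalence is taken through projective manifolds. For $n=8$ one
takes a general net of quartics $\{S_z: z\in\PP^2\}$ and
$$
X=\bigl\{(\zeta,z): \zeta\subset S_z\bigr\}\subset \Hilb^3(\PP^3)\times\PP^2.
$$
Thus $X$ is the zero locus of a general section of a globally generated
vector bundle. With two points instead of three the obstruction disappears,
so the bound in Theorem \ref{main.thm} is optimal.

\begin{prop}\label{sharp.prop}
There is a maximal degeneration of strict Calabi--Yau $5$-folds that has a
CY-fibration whose fiber is a hyperk\"ahler $4$-fold.
\end{prop}

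The idea of the proof of Theorem \ref{main.thm} is simple. The fibration
induces a PL map $D\to T$. A hyperk\"ahler factor of dimension $2m$
contributes to each fiber of this map the rational cohomology of either
$\CC\PP^m$ or a point. Over the part of $T$ where the first case occurs, the
square of the hyperplane class extends to a cohomology class of degree $4$.
The rest of $D$ has homological codimension $\geq 2m$. If $2m\geq 6$, then
Poincar\'e duality forces the class to extend to all of $D$.

\begin{say}[Earlier work]
The duality that we use is due to Koll\'ar and Xu \cite{KX}. Dual complexes
of hyperk\"ahler degenerations are studied in \cite{KLSV, BM}, and those of
Mori fiber spaces in \cite{Mau}. The reduction of a monodromy character to a
sign in Proposition \ref{family.prop} is similar to the use of orientability
in \cite{FMM}.

Calabi--Yau manifolds without maximally unipotent monodromy were found by
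Rohde \cite{Roh}; see also \cite{GvG, SXZ}. In those examples the obstruction
is an automorphism of the Hodge structure. The one-parameter examples of
\cite{CvS} are detected by computing Picard--Fuchs operators. Calabi--Yau
manifolds fibered by hyperk\"ahler manifolds are considered in \cite{ZZ}, and
deformations of fibered Calabi--Yau varieties in \cite{B+}.
\end{say}

\begin{say}[What is not proved]
Koll\'ar and Xu ask whether $D$ is a sphere for every maximal degeneration of
strict Calabi--Yau varieties \cite[Question 7]{KX}. We do not answer this
question. Theorem \ref{main.thm} removes one family of non-spherical building
blocks, the spaces $\CC\PP^m$ with $m\geq 3$, from any approach to it by
induction on fibrations. The method uses rational coefficients and gives no
information on torsion.
\end{say}

\section{Weight zero cohomology}

\begin{say}[Skeleta]\label{W.say}
Let $K$ be a function field over $\CC$, $w$ a divisorial valuation of $K$ and
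$L$ the completion of $K$ at $w$. Let $V$ be a smooth, projective,
geometrically connected $K$-variety. We write $|V_w|$ for the topological
space of the Berkovich analytification of $V_L$, and $W^*(V_w)$ for the
rational cohomology of the analogous space over the completion of $\bar L$.
If $K_V\sim 0$, then $\Sk(V_w)\subset |V_w|$ denotes the essential skeleton.
It is the set of monomial points of any simple normal crossing model where the
weight of a volume form is minimal \cite{MN}.

After replacing the residue field of $w$ by its algebraic closure, which is
isomorphic to $\CC$, we can view $V$ as a degeneration over a complex curve.
We use the following known results.
\begin{enumerate}
\item $\Gal(\bar L/L)$ acts on $W^*(V_w)$ through a finite quotient, and
$H^*(|V_w|,\QQ)$ is the ring of invariants.
\item For every prime $\ell$, the natural ring homomorphism
$$
W^*(V_w)\otimes\QQ_\ell\to H^*_{\text{\'et}}(V_{\bar L},\QQ_\ell)
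$$
is injective. Its image is the weight $0$ part of the limit mixed Hodge
structure \cite{Ber09}. Thus $W^*$ satisfies the K\"unneth formula and
$W^i(V_w)=0$ for $i>\dim V$.
\item If $K_V\sim 0$, then restriction gives an isomorphism
$H^*(|V_w|,\QQ)\cong H^*(\Sk(V_w),\QQ)$ \cite{NX}.
\item If $K_V\sim 0$ and $K_{V'}\sim 0$, then the projection maps
$\Sk\bigl((V\times V')_w\bigr)$ onto $\Sk(V_w)$ \cite{BM}.
\end{enumerate}
The references treat algebraically closed residue fields and, for (4),
semistable reduction. Both can be achieved over a completed Galois extension
of $L$. The spaces $|V_w|$ and $\Sk(V_w)$ are the quotients of the spaces over
this extension by the Galois group. This gives (1), and gives (3--4) in the
stated form.
\end{say}

The next lemma is essentially in \cite{KLSV}.

\begin{lem}\label{hk.lem}
Let $S$ be an irreducible hyperk\"ahler $K$-variety of dimension $2m$. Then
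$W^*(S_w)$ is either $\QQ$, or $\QQ[x]/(x^{m+1})$ with $\deg x=2$.
\end{lem}

Proof. Let $H^*$ denote the limit mixed Hodge structure. A subquotient of
$H^*$ with ${\rm Gr}^0_F=0$ has no weight $0$ part. Since $h^{0,i}(S)=0$ for
odd $i$, this gives $W^i(S_w)=0$ for odd $i$. Also
$\dim W^2(S_w)\leq h^{0,2}(S)=1$.

For $j\leq m$, the map ${\rm Sym}^jH^2\to H^{2j}$ is injective \cite{Ver}.
Its cokernel has ${\rm Gr}^0_F=0$ because $h^{0,2j}(S)=1$. Therefore
$W^{2j}(S_w)={\rm Sym}^jW^2(S_w)$. \qed

\section{The map induced by a fibration}

From now on $(Y,\Delta)$ is a maximal pair with $n\geq 1$, and $f:Y\map Z$ is
a CY-fibration with fiber $F$. Note that $\dim Z\geq 1$ and
$n=\dim F+\dim Z-1$.

\begin{say}[Duality]\label{duality.say}
All minimal strata of $\Delta$ are points by \cite[4.40]{Kol13}. Hence every
positive dimensional stratum, with its different, is a maximal pair of
type (A). Its dual complex is the link of the corresponding cell of $D$, and
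it is a rational homology sphere by \cite[33]{KX}. So $D$ is a closed,
connected, rational homology manifold. It is orientable since
$H^n(D,\QQ)=\QQ$ by \cite[32.3]{KX}. Thus, for every closed subpolyhedron
$D_0\subset D$,
$$
H^i(D,D\setminus D_0;\QQ)\cong H_{n-i}(D_0,\QQ).
\eqno{(\ref{duality.say}.1)}
$$
\end{say}

\begin{say}[Polyhedra of valuations]\label{val.say}
Let $K$ be a function field over $\CC$. A projective, simple normal crossing
model $(X,E)$ of $K$ determines a cone complex of monomial valuations of $K$.
It is contained in the cone complex of any higher model; see \cite{JM}.
By a {\it polyhedron of valuations} we mean a compact, rational subpolyhedron
of such a complex. Its nonzero rational points are divisorial valuations.

Let $\Omega$ be a rational form of top degree and $v$ a valuation that is
monomial on $(X,E)$. Write $\Omega$ as $h$ times a generator of $\omega_X(E)$
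at the center of $v$, and set $A_\Omega(v):=v(h)$. This is the log discrepancy
of $v$ for the pair $(X,-{\rm div}\,\Omega)$. It is independent of the model.
By the logarithmic ramification formula, it does not change if we extend $v$
and pull back $\Omega$ to a finite extension of $K$.
\end{say}

\begin{lem}\label{PL.lem}
Let $K_1\subset K_2$ be function fields over $\CC$ and $P$ a polyhedron of
valuations of $K_2$. Then restriction to $K_1$ is a rational PL map of $P$
onto a polyhedron of valuations of $K_1$.
\end{lem}

Proof. By \cite{ADK}, the inclusion is induced by a toroidal morphism of
simple normal crossing models $(X_2,E_2)\to(X_1,E_1)$, where $(X_2,E_2)$
dominates the model that defines $P$. A toroidal morphism induces a map of
cone complexes that is integral and linear on each cone. This map is the
restriction of valuations. \qed

\begin{say}[The map $\pi$]\label{pi.say}
Let $\Omega$ be a rational $(n+1)$-form on $Y$ with divisor $-\Delta$. Then
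$A_\Omega\geq 0$ on monomial valuations that have a center on $Y$, and those
with $A_\Omega=0$ form the cone over $D$.

No nonzero point of this cone restricts to the trivial valuation of $\CC(Z)$.
Indeed, otherwise some nonzero rational point would, by Lemma \ref{PL.lem},
and this is excluded in Definition \ref{fib.defn}. Thus, on the model of
$\CC(Z)$ given by Lemma \ref{PL.lem}, the restrictions have a positive sum of
weights. We identify $D$ with the slice of the cone where this sum is $1$.
Restriction now gives a surjective, rational PL map
$$
\pi:D\to T\quad\text{where}\quad \dim T\leq\dim Z-1.
\eqno{(\ref{pi.say}.1)}
$$
For any rational PL map of compact polyhedra, the higher direct images of
$\QQ$ are constant on the open cells of a rational triangulation of the
target. So it is enough to compute their stalks at rational points.
\end{say}

\begin{lem}\label{fiber.lem}
We have $K_F\sim 0$, and $\pi^{-1}(w)=\Sk(F_w)$ for every rational point
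$w\in T$.
\end{lem}

Proof. Write $\Omega=\omega\wedge f^*\eta$, where $\omega$ and $\eta$ are
rational forms of top degree on $F$ and on $Z$. A prime divisor $E\subset F$
dominates $Z$, hence
$1+{\rm ord}_E\,\omega=A_\Omega({\rm ord}_E)>0$. So $\omega$ is regular.
Since $K_F\equiv 0$, it has no zeros.

Choose a simple normal crossing model of $F$ over the valuation ring of $w$.
On this model the divisor of $\Omega$ is supported on the special fiber. All
valuations extending $w$ have a center on $Y$, so $A_\Omega\geq 0$ on them.
It follows that those with $A_\Omega=0$ are monomial on the chosen model.
On the monomial points, $A_\Omega$ and the weight of $\omega$ differ by a
constant that depends only on $w$ and $\eta$. As $\pi^{-1}(w)$ is not empty,
the minimum of $A_\Omega$ is $0$. So $\pi^{-1}(w)$ is the set where the weight
of $\omega$ is minimal. \qed

\begin{say}[Separating the factors]\label{cover.say}
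Let $S_1,\dots,S_r$ be the hyperk\"ahler factors of $F$ of dimension $\geq 6$.
A connected \'etale cover of a Beauville--Bogomolov product is again such a
product, with the same simply connected factors. Taking a Galois closure and
enlarging the ground field, we get a finite Galois extension
$\CC(\tilde Z)/\CC(Z)$ and an \'etale Galois cover $\tilde F\to F$, with group
$G$, such that
\begin{enumerate}
\item $\tilde F=S_1\times\cdots\times S_r\times F'$, where all factors are
defined and geometrically connected over $\CC(\tilde Z)$, and
\item the absolute Galois group of $\CC(\tilde Z)$ acts trivially on the
geometric cohomology groups $H^2(S_i,\ZZ/3)$.
\end{enumerate}

Let $\tilde D$ be the set of all extensions of the valuations in $D$ to the
function field of $\tilde F$. By Paragraph \ref{val.say}, these are the
log canonical places of the pull-back of $\Omega$, normalized as before.
So $\tilde D$ is a polyhedron of valuations and $D=\tilde D/G$.
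Let $D_i$ and $\tilde T$ be its restrictions to the function fields of $S_i$
and $\tilde Z$. We have surjective, rational PL maps
$$
\tilde D\longrightarrow D_i\stackrel{p_i}{\longrightarrow}\tilde T
\longrightarrow T=\tilde T/G.
$$
Let $u\in\tilde T$ be a rational point. The proof of Lemma \ref{fiber.lem}
shows that the fiber of $\tilde D$ over $u$ is $\Sk(\tilde F_u)$. Hence
$p_i^{-1}(u)=\Sk\bigl((S_i)_u\bigr)$ by (\ref{W.say}.4).
\end{say}

\section{Hyperk\"ahler fibers}

Fix one of the factors $S=S_i$, of dimension $2m$. Write $p=p_i$ and
$\cW^j:=R^jp_*\QQ$. Let $U=U_i\subset\tilde T$ be the set of points where the
stalk of $\cW^2$ is nonzero.

\begin{prop}\label{family.prop} With this notation, the following hold.
\begin{enumerate}
\item The stalk of $\cW^*$ at a rational point $u$ is $W^*(S_u)$.
\item $\tilde T\setminus U$ is a closed subpolyhedron.
\item There is a class $\xi\in H^2\bigl(p^{-1}(U),\QQ\bigr)$ that restricts
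to a generator of $W^2(S_u)$ for every rational point $u\in U$.
\end{enumerate}
\end{prop}

Proof. Since $S$ is simply connected, the geometric cohomology group
$H^2(S,\ZZ_\ell)$ is torsion free for every $\ell$. Its reduction modulo
$\ell^k$ is a subgroup of $H^2(S,\ZZ/\ell^k)$.

Assume that $W^2(S_u)\neq 0$. By (\ref{W.say}.1) and Lemma \ref{hk.lem}, the
local Galois group acts on this $\QQ$-line by $\pm1$. By (\ref{W.say}.2) it
acts by the same character on a primitive vector of $H^2(S,\ZZ_3)$. The
character is trivial by (\ref{cover.say}.2). So the Galois group always acts
trivially on $W^*(S_u)$, and (1) follows from (\ref{W.say}.1) and
(\ref{W.say}.3).

Next we compare nearby stalks. Take $\tilde Z$ smooth, affine and so small
that $S$ extends to a smooth, projective morphism $q:\mathcal S\to\tilde Z$.
Give $\CC$ the trivial valuation. Then $D_i\subset\mathcal S^{\an}$,
$\tilde T\subset\tilde Z^{\an}$, and $p$ is the restriction of the proper map
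$q^{\an}$, whose fiber over $u$ is $|S_u|$.

Let $u\in U$ be rational and pick $x\in H^2(|S_u|,\ZZ)$ with nonzero image in
$W^2(S_u)$. By topological proper base change, $x$ extends to a class on the
preimage of a connected, open neighborhood
$u\in\mathcal N\subset\tilde Z^{\an}$. Its restriction to $D_i$ is a local
section of $\cW^2$ that generates the stalk at $u$.

For every $\ell$ and $k$, the extended class also gives a section over
$\mathcal N$ of the \'etale sheaf $R^2q^{\an}_*(\ZZ/\ell^k)$. By the
comparison and base change theorems of \cite{Ber93}, this sheaf is finite and
locally constant, and its geometric stalks are the cohomology groups of the
geometric fibers. A section of such a sheaf over a connected space has the
same order at every point. Letting $k$ vary, we obtain the following.
\medskip

{\it Claim \ref{family.prop}.4.} At every point of $\mathcal N$, the image of
$x$ in $H^2(S,\ZZ_\ell)$ is nonzero. The exact power of $\ell$ that divides it
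does not depend on the point.
\medskip

By (\ref{W.say}.3), our local section of $\cW^2$ is therefore nonzero at all
rational points near $u$. So $U$ is open and $\cW^2|_U$ is a local system of
rank $1$. This proves (2), since $U$ is a union of open cells.

By (\ref{family.prop}.4), the monodromy of $\cW^2|_U$ takes values in rational
numbers that are $\ell$-adic units for every $\ell$, that is, in $\{\pm1\}$.
Divide a local generator by the exact power of $3$ that divides it, and reduce
modulo $3$. The result is a nonzero local section of $R^2q^{\an}_*(\ZZ/3)$.
This sheaf is constant by (\ref{cover.say}.2), so $-1$ does not occur.
Thus $\cW^2|_U$ has a nowhere zero section $x$, and
$\cW^*|_U=\QQ[x]/(x^{m+1})$ by Lemma \ref{hk.lem}.

The last step is Blanchard's argument \cite{Bla}. In the Leray spectral
sequence of $p$ over $U$ all odd rows are zero, hence
$$
E_3=E_2=H^*(U,\QQ)\otimes\QQ[x]/(x^{m+1}).
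$$
Here $d_3x\in H^3(U,\QQ)$, and $0=d_3(x^{m+1})=(m+1)x^m\,d_3x$ shows that
$d_3x=0$. The higher differentials of $x$ vanish for degree reasons. So $x$
lifts to a class $\xi$ as in (3). \qed

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}
Assume that $r\geq 1$ in Paragraph \ref{cover.say}; thus $n\geq 6$.
Let $T_0\subset T$ be the image of
$\tilde T\setminus(U_1\cap\cdots\cap U_r)$. It is a closed subpolyhedron. Set
$$
D_0:=\pi^{-1}(T_0)\quad\text{and}\quad D^\circ:=D\setminus D_0.
$$

{\it Claim \ref{main.pf}.1.} $H^j(D_0,\QQ)=0$ for $j>n-6$.
\medskip

Let $w\in T_0$ be rational. There are a rational point $u\in\tilde T$ over $w$
and an index $i$ such that $u\notin U_i$. Then $W^*\bigl((S_i)_u\bigr)=\QQ$ by
(\ref{family.prop}.1) and Lemma \ref{hk.lem}. Since $\dim S_i\geq 6$, the
K\"unneth formula shows that $W^j(\tilde F_u)=0$ for $j>\dim F-6$.

The fiber $\pi^{-1}(w)$ is the quotient of $\Sk(\tilde F_u)$ by the stabilizer
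of $u$ in $G$. So its rational cohomology is a subspace of $W^*(\tilde F_u)$.
By the Leray spectral sequence and (\ref{pi.say}.1), the cohomology of $D_0$
vanishes above degree $(\dim Z-1)+(\dim F-6)=n-6$.
\medskip

{\it Claim \ref{main.pf}.2.} $H^4(D^\circ,\QQ)\neq 0$.
\medskip

Since $H^n(D,\QQ)\neq 0$, the previous claim shows that $D^\circ$ is not
empty. Let $\tilde D^\circ\subset\tilde D$ be its preimage. It lies over
$U_1\cap\cdots\cap U_r$, so the classes of (\ref{family.prop}.3) pull back to
$\xi_1,\dots,\xi_r\in H^2(\tilde D^\circ,\QQ)$. Set
$$
y:=\sum_{g\in G}\sum_{i=1}^r g^*\bigl(\xi_i^2\bigr)\ \in\
H^4(\tilde D^\circ,\QQ)^G=H^4(D^\circ,\QQ).
$$
Let $u\in\tilde T$ be a rational point over $T\setminus T_0$ and let
$x_i\in W^2(\tilde F_u)$ be the restriction of $\xi_i$.

Each $g\in G$ gives an isomorphism $\tilde F_u\cong\tilde F_{gu}$ over an
isomorphism of the valued ground fields. An isomorphism of
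Beauville--Bogomolov products is a product of isomorphisms between their
factors \cite[Sec.~3]{Bea2}. Thus $g^*\xi_j$ restricts over $u$ to a rational
multiple of one of the $x_i$. The squares of these multiples cannot cancel, so
$y$ restricts to $\sum_i c_ix_i^2$ with all $c_i>0$. This is nonzero by
Lemma \ref{hk.lem} and the K\"unneth formula.
\medskip

By (\ref{duality.say}.1) and (\ref{main.pf}.1),
$$
H^5(D,D^\circ;\QQ)\cong H_{n-5}(D_0,\QQ)=0.
$$
Hence $H^4(D,\QQ)\to H^4(D^\circ,\QQ)$ is surjective. Together with
(\ref{main.pf}.2), this proves (\ref{main.thm}.1).

In case (A) we have $H^4(D,\QQ)=0$ by \cite[Thm.~2]{KX}, because $0<4<n$.
In case (B), $\dim H^4(D,\QQ)\leq h^4(Y_0,\cO_{Y_0})=h^4(Y_t,\cO_{Y_t})$ by
\cite[25 and 34]{KX}. These give (\ref{main.thm}.2--3). \qed
\end{say}

\section{Examples}

\begin{lem}\label{strict.lem}
Let $X$ be a connected, projective manifold with $K_X\sim 0$ and $f:X\to Z$ a
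morphism onto a Fano manifold of Picard number $1$. Assume that the general
fiber is an irreducible hyperk\"ahler manifold and that, outside a subset of
codimension $\geq 2$ in $Z$, every fiber contains a point where $f$ is smooth.
Then $X$ is a strict Calabi--Yau manifold.
\end{lem}

Proof. The base and the general fiber are simply connected, hence so is $X$ by
\cite[1.5]{Nor}. Let $X=\prod_i X_i$ be its Beauville--Bogomolov
decomposition. The pull-back of an ample line bundle on $Z$ is an exterior
product of semi-ample line bundles on the $X_i$. So $f$ is the product of
contractions $X_i\to Z_i$.

Since $Z$ has Picard number $1$, we may assume that $Z=Z_1$. The map
$X_1\to Z$ is not birational since $Z$ is Fano. As the general fiber of $f$ is
not a product, $X=X_1$. Finally, $X$ is not hyperk\"ahler by \cite{Mat}, since
the general fiber of $f$ is not an \'etale quotient of an Abelian variety.
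\qed

\begin{exmp}\label{hilb3.exmp}
The Hilbert scheme $M:=\Hilb^3(\PP^3)$ is smooth and irreducible of dimension
$9$; see \cite{Che}. Let $E$ be the rank $3$ vector bundle on $M$ whose fiber
at $\zeta$ is $H^0(\zeta,\cO_\zeta(4))$. It is globally generated by
$H^0(\PP^3,\cO(4))$.

We check that $\det E\sim -K_M$. The subschemes supported at a single point
have codimension $2$ in $M$. Their complement is the quotient, by the
symmetric group, of an open subset of the blow-up of $(\PP^3)^3$ along the
pairwise diagonals. The quotient map is simply ramified along the exceptional
divisor $\Gamma$. Thus $K_M$ pulls back to $\cO(-4,-4,-4)+2\Gamma-\Gamma$,
while $\det E$ pulls back to $\cO(4,4,4)-\Gamma$. So $K_M+\det E$ is torsion.
It is trivial since $M$ is unirational, hence simply connected.

For $d\geq 2$ let $Z\subset\PP^{d+1}$ be a smooth hypersurface of degree
$d-1$. It has Picard number $1$ and $\omega_Z=\cO_Z(-3)$. A general form of
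bidegree $(4,1)$ on $\PP^3\times Z$ defines a family of quartics $S_z$ and a
section of $E\boxtimes\cO_Z(1)$. Let
$$
X\subset M\times Z
$$
be its zero locus. By Bertini's theorem $X$ is smooth of dimension $d+6$, and
$K_X\sim 0$ by adjunction.

The fiber of $f:X\to Z$ over $z$ is $\Hilb^3(S_z)$. These are connected
\cite{Fog}, so $X$ is connected. For general $z$ the fiber is an irreducible
hyperk\"ahler $6$-fold \cite{Bea}. Outside a subset of codimension $\geq 2$ in
$Z$, the quartic $S_z$ is a reduced surface, and $f$ is smooth at any triple
of distinct smooth points of it. By Lemma \ref{strict.lem}, $X$ is a strict
Calabi--Yau manifold.
\end{exmp}

\begin{say}[Proof of Theorem \ref{no.lcsl.thm}]
Take $X$ as in Example \ref{hilb3.exmp} with $d=n-6$. It satisfies (1).
Let us say that a manifold is {\it fibered} if it has a morphism onto a
projective variety whose general fiber is an irreducible hyperk\"ahler
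$6$-fold.

The sheaf $R^1f_*\cO_X\cong R^1f_*\omega_X$ is torsion free \cite{Kol86} and
generically zero, hence zero. By \cite[11.4]{KM}, every small deformation of
$X$ induces a deformation of $f$. So all small deformations of $X$ are
fibered.

Let $X'\subset\PP^N$ be any strict Calabi--Yau $n$-fold, and let $\cH$ be the
connected component of $[X']$ in the Hilbert scheme of smooth subvarieties.
Its members have unobstructed deformations and satisfy
$H^2(\cO)=H^1(\cO(1))=0$. So $\cH$ is smooth and irreducible, and it maps
submersively to the local deformation space of each member.

Assume that the fibered members contain a nonempty Euclidean open subset of
$\cH$. The graphs of the fibrations are parametrized by countably many schemes
of finite type, so one of these dominates $\cH$. Hence there is a dense,
Zariski open $\cH^\circ\subset\cH$ such that the fibrations exist in a family
over a finite \'etale cover of $\cH^\circ$.

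It follows that the property ``the fibered manifolds contain a dense, open
subset of the local deformation space'' is both open and closed in smooth
families of projective manifolds. It holds for $X$, hence for every manifold
deformation equivalent to $X$.

Suppose now that a family as in (2) has a Jordan block of size $n+1$. After
shrinking $C$, it is induced by a morphism $C\setminus\{0\}\to\cH$ to one of
the above Hilbert schemes. Choose a simple normal crossing compactification of
$\cH$. Replace $C$ by a general algebraic curve through the image of $0$ that
has the same contact orders with the boundary divisors. The new curve meets
$\cH^\circ$. The small loops around the punctures of the two curves are freely
homotopic in $\cH$, so the monodromy is unchanged.

After a finite base change, the family has a fibration over $C$ and a
semistable model. By \cite{Fuj} it has a projective model $Y\to C$ such that
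$(Y,Y_0)$ is dlt and $K_Y$ is relatively $\QQ$-trivial. The divisor of a
relative volume form is then a rational multiple of $Y_0$. The multiple is an
integer since $Y_0$ is reduced. So $(Y,Y_0)$ is a pair of type (B).

The Jordan block of size $n+1$ gives a nonzero weight $0$ part in degree $n$.
By Paragraph \ref{W.say} the skeleton has dimension $n$. It equals $D$ by
\cite{NX}, so $(Y,Y_0)$ is maximal. This contradicts (\ref{main.thm}.3). \qed
\end{say}

\begin{say}[Proof of Proposition \ref{sharp.prop}]
Let $h$ be a general form of bidegree $(6,2)$ on $\PP^2\times\PP^1$ and set
$$
b(x,z,s):=(x_0x_1x_2)^2z_0z_1+s\,h(x,z).
$$
For general $s\in\mathbb A^1$, the double cover $V_s:=\bigl(y^2=b(x,z,s)\bigr)$
of $\PP^2\times\PP^1$ is smooth. The fibers of $V_s\to\PP^1$ are K3 surfaces
with at most one node. Let $X_s:=\Hilb^2(V_s/\PP^1)$.

The variety $X_s$ is clearly smooth, except possibly at subschemes supported
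at a node. There the map to $\PP^1$ is $a_1^2+a_2^2+a_3^2$ in local analytic
coordinates. Write a pair of points as $c\pm\epsilon e$, where $[e]\in\PP^2$.
Then $c$, $[e]$ and $\epsilon^2$ give local coordinates on $\Hilb^2(V_s)$, and
$X_s$ is the smooth hypersurface $(c\cdot e=0)$.

The fiber product $V_s\times_{\PP^1}V_s$ is the cover of
$\PP^2\times\PP^2\times\PP^1$ given by $y^2=b(x,z,s)$ and $y'^2=b(x',z,s)$.
In affine coordinates, its canonical bundle is generated by
$$
\omega=\frac{dx_1\wedge dx_2\wedge dx'_1\wedge dx'_2\wedge dz}{y\,y'}.
$$
This form is invariant under the exchange of the two factors. Outside a subset
of codimension $3$, $X_s$ is the crepant resolution of the transversal $A_1$
singularities of the quotient. So $\omega$ generates $K_{X_s}$. By Lemma
\ref{strict.lem}, $X_s$ is a strict Calabi--Yau $5$-fold. The general fiber of
$X_s\to\PP^1$ is a hyperk\"ahler $4$-fold.

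It remains to see that the degeneration at $s=0$ is maximal. Let $B$ and $B'$
be the two branch divisors in
$P:=\PP^2\times\PP^2\times\PP^1\times\mathbb A^1$ and set
$\Omega:=\omega\wedge ds/s$. The function $A_\Omega$ is the log discrepancy of
the pair
$$
\bigl(P,\ \tfrac12B+\tfrac12B'+(s=0)\bigr).
$$
The restriction of $\frac12B+\frac12B'$ to $(s=0)$ is the toric boundary of
$\PP^2\times\PP^2\times\PP^1$. By inversion of adjunction \cite[4.9]{Kol13},
$A_\Omega(v)\geq 0$ whenever $v(s)>0$.

Now let $v$ be monomial in $x_1,x_2,x'_1,x'_2,z,s$, with positive, rationally
independent weights and with $v(s)$ much larger than the other weights.
For any extension of $v$ to the cover we have $v(yy')=v(x_1x_2x'_1x'_2z)$,
hence $A_\Omega(v)=0$. So $\Omega$ has a log canonical place of rational rank
$6$. By Paragraph \ref{val.say}, this is preserved when we divide by the
exchange involution and make a finite base change. As in the previous proof,
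we then get a model of type (B). Its dual complex has dimension $5$. \qed
\end{say}

\end{document}
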